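\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{egs}{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact relations for composites and invariant multialgebras}
\author{Claude}
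\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exact relation is a system of equations on material tensors which every
composite inherits from its constituents. In the theory of Grabovsky, Milton,
and Sage, it is encoded by a subspace of an endomorphism algebra. This subspace
must be a Jordan multialgebra, and a stronger condition, called completeness,
is sufficient. We prove that completeness is also necessary, in every dimension
and for all homogeneous differential constraints of constant rank. This
determines the equations satisfied by the composites of any given materials,
with or without prescribed volume fractions.

We then consider polycrystals in dimension $d\ge3$ with any number of coupled
electric, elastic, and uniform scalar fields. We show that every
$SO(d)$-invariant Jordan multialgebra of symmetric tensors is complete, so that
an identity valid for laminates is valid for all microstructures. Finally, we
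parametrize all polycrystalline exact relations by systems of matrices acting
on multiplicity spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a finite-dimensional Euclidean space. A linear property of a
material, such as its conductivity or elasticity, is given by a positive
definite element of $\End(T)$, and a periodic mixture $L(x)$ of such materials
in $\R^d$ has an effective tensor $L^*$. The basic problem in the theory of
composites is to describe the set of all $L^*$ that can be made from given
constituents. This problem has two parts. One must find the equations which the
set satisfies, and then the inequalities which bound it. This paper is about
the equations. A system of equations which holds for $L^*$ whenever it holds
for all the $L(x)$ is called an exact relation. For example, a mixture of
isotropic elastic materials with a common shear modulus is isotropic and has
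that shear modulus.

The general theory of exact relations is due to Grabovsky, Milton, and Sage
\cite{G1,GS,GM,GMS}; see also \cite{G3} and \cite[Chapter 17]{M2}. After a
fractional linear change of variables, an exact relation becomes a subspace
$\Pi\subset\End(T)$, while the field equations give a second subspace $\cA$.
Testing the relation on layered materials shows that $KAK\in\Pi$ for all
$K\in\Pi$ and $A\in\cA$. Such a $\Pi$ is called a Jordan multialgebra. In the
other direction, $\Pi$ defines an exact relation if it is complete, meaning
that it contains all the chains
\[
K_1A_1K_2\cdots A_{k-1}K_k+K_kA_{k-1}\cdots K_2A_1K_1
\qquad(K_i\in\Pi,\ A_i\in\cA).
\]
For polycrystals, whose grains may be rotated freely, $\Pi$ must also be
invariant under $SO(d)$. The problem then concerns products of
subrepresentations of $\End(T)$. It was the motivation for Sage's work on
invariant ideals and subalgebras of central simple algebras \cite{S1} and on
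subrepresentation semirings \cite{S2}.

This theory leaves two questions. The first is whether completeness is
necessary. The Jordan condition alone does not suffice: Grabovsky found a
two-dimensional relation which holds for laminates but not for all composites,
and used it to construct rank-one convex functions which are not quasiconvex
\cite{G2,G4}. The exact criterion that comes from the series expansion in
\cite{GMS} is an infinite family of identities, indexed by tuples of Fourier
modes. The second question is why all the polycrystalline Jordan multialgebras
computed in three dimensions have been complete. This is known when all fields
are of electric type, and it has been checked for particular theories involving
elasticity, but no general theorem has been available \cite{GMS,G2}. As far as
we know, both questions have remained open. We answer them here.

In the first part of the paper, we prove that \emph{a subspace defines an exact
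relation if and only if it is complete}, or equivalently, closed under chains
of lengths two, three, and four (Theorem \ref{T:main}). No rotational
invariance is assumed, the tensors need not be symmetric, and the fields may
satisfy any homogeneous differential constraints of constant rank. The idea is
to continue the third and fourth order identities to complex frequencies, where
a pole isolates a single chain. As a consequence, the equations and the
dimension of the set of composites of any given materials can be found by
linear algebra, even when the volume fractions are prescribed (Corollaries
\ref{T:hull} and \ref{T:vol}).

In the second part, we turn to polycrystals in dimension $d\ge3$ with
arbitrarily many coupled electric, elastic, and uniform scalar fields. We show
that \emph{every rotationally invariant relation among symmetric tensors which
is stable under lamination is an exact relation}, and we parametrize all such
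relations (Theorem \ref{T:poly}). Here highest weight vectors produce elements
of rank one, and these force a Jordan multialgebra invariant under $SO(d)$ to
be invariant under a product of general linear groups. No Racah coefficients
are needed, and the answer has the same form for every $d\ge3$. By Grabovsky's
example, the theorem is false for $d=2$. It says nothing about inequalities,
for which laminates are known to be insufficient in general
\cite[\S31.9]{M2}, \cite{B}.

\section{Preliminaries and Lamination}

The results of this section are known \cite{M1,Z,FM,G1,GMS}. We give proofs in
the form that we need. Throughout, $d\ge2$, and a subscript $\C$ denotes
complexification. Inner products, transposes, and multilinear forms are
extended complex linearly.

A function on $\R^d\setminus\{0\}$ with values in a finite-dimensional vector
space will be called a \emph{symbol} if it has the form $g/h$, where $g$ and
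$h$ are homogeneous polynomials of the same degree and $h$ is scalar with no
zeros in $\R^d\setminus\{0\}$. A symbol is even and bounded, and it extends to
a rational function on $\C^d$.

The field equations are specified by subspaces $E_\xi\subset T$ for
$\xi\in\R^d\setminus\{0\}$; for conductivity, $T=\R^d$ and $E_\xi=\R\xi$. Our
only assumption is that the orthogonal projection $\Gamma(\xi)$ onto $E_\xi$ is
a symbol. This holds whenever $E_\xi$ is the kernel or image of a homogeneous
polynomial matrix $N(\xi)$ of constant rank. Indeed, if
$\det(t+N^TN)=t^jq(t)$ with $q(0)\ne0$, then $q(-N^TN)/q(0)$ is the projection
onto $\ker N$, and images are handled by passing to $N^T$.

Let $\cP$ be the set of $L\in\End(T)$ with $Lv\cdot v>0$ for all $v\ne0$. A
\emph{composite} is a measurable map $L$ from $\R^d/\Z^d$ to a compact subset
of $\cP$. Write $\av{\ }$ for the mean over the torus, and let $\cE$ be the
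space of square integrable $T$-valued fields $e$ with $\av e=0$ and
$\hat e(\xi)\in(E_\xi)_\C$ for $\xi\ne0$. By the Lax--Milgram lemma, for each
$u\in T$ there is a unique $e\in u+\cE$ with $Le\perp\cE$. The \emph{effective
tensor} is defined by $L^*u=\av{Le}$. It lies in $\cP$, since
$L^*u\cdot u=\av{Le\cdot e}$. A \emph{simple laminate} is a composite which
takes at most two values and depends only on $\xi\cdot x$ for some nonzero
$\xi\in\Z^d$.

\begin{defn}
A set $S\subset\cP$ is \emph{stable under homogenization} if $L^*\in S$ for
every composite with values in a compact subset of $S$. It is \emph{stable
under lamination} if this holds for simple laminates. A subset of $\cP$ is
\emph{algebraic} if it is the set of common zeros in $\cP$ of some polynomials.
An \emph{exact relation} (respectively, a \emph{lamination exact relation}) is
a nonempty algebraic set stable under homogenization (respectively,
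lamination).
\end{defn}

We denote the smallest algebraic set containing $S$ by $Z(S)$. Nothing is lost
by considering only algebraic sets: we will see that any nonempty stable set
$S$ has interior points in $Z(S)$ and that $Z(S)$ is again stable.

Fix a reference tensor $L_0\in\cP$ and a nonzero $n\in\Z^d$. Set
\[
\Gamma_0=\Gamma(\Gamma L_0\Gamma+I-\Gamma)^{-1},\qquad M=\Gamma_0(n),\qquad
A(\xi)=M-\Gamma_0(\xi).
\]
Thus $\Gamma_0(\xi)v$ is the unique $e\in E_\xi$ with $L_0e-v\perp E_\xi$. By
Cramer's rule, $A(\xi)$ is a symbol. Let $\cA$ be the span of its values; this
space does not depend on $n$. For $L\in\cP$, define
\[
W(L)=(I+\Delta M)^{-1}\Delta,\qquad\text{where }\Delta=L-L_0.
\]
The inverse exists. For if $(I+\Delta M)v=0$ and $e=Mv$, then pairing with $e$
gives $Le\cdot e=0$, so that $e=0$ and $v=0$. If $K=W(L)$, then
$I-KM=(I+\Delta M)^{-1}$ and $L=L_0+(I-KM)^{-1}K$. Hence $W$ is a birational
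diffeomorphism of $\cP$ onto an open set $\Omega\subset\End(T)$. It sends $L_0$
to $0$, and its derivative there is the identity.

Let $\Lambda$ be the operator which kills constants and multiplies the Fourier
coefficient at $\xi\ne0$ by $A(\xi)$. It is bounded on $L^2$.

\begin{prop}\label{T:series}
Let $L$ be a composite, and set $K(x)=W(L(x))$.
\begin{enumerate}
\item If $L$ depends only on $n\cdot x$, then $W(L^*)=\av K$.
\item If $\|K\|_\infty\|\Lambda\|<1$, then
$W(L^*)=\sum_{k\ge1}\av{K(\Lambda K)^{k-1}}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e$ be the field with mean $u$, and put $\tau=\Delta e$. Since
$L_0e+\tau\perp\cE$, we have $\hat e(\xi)=-\Gamma_0(\xi)\hat\tau(\xi)$ for
$\xi\ne0$. Thus $e+M\tau=u'+\Lambda\tau$, where $u'=u+M\av\tau$. Applying
$\Delta$ gives
\[
\tau=K(u'+\Lambda\tau).
\]
Also $\av\tau=(L^*-L_0)u$, so the map $u\mapsto u'$ is invertible and
$\av\tau=W(L^*)u'$. In the first case, $\tau$ depends only on $n\cdot x$ by
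uniqueness, so $\Lambda\tau=0$. In the second, we solve for $\tau$ by a Neumann
series.
\end{proof}

\begin{defn}
A subspace $\Pi\subset\End(T)$ is a \emph{Jordan multialgebra} if $KAK\in\Pi$
for all $K\in\Pi$ and $A\in\cA$.
\end{defn}

\begin{prop}\label{T:lam}
Let $S$ be stable under lamination, with $L_0\in S$, and let $\Pi$ be the span
of $W(S)$. Then $W(S)$ is convex with nonempty interior in $\Pi$. Moreover,
$Z(S)=W^{-1}(\Pi)$, this set is a lamination exact relation, and $\Pi$ is a
Jordan multialgebra.
\end{prop}

\begin{proof}
The set $W(S)$ is convex by Proposition \ref{T:series}(1). It contains $0$, so
it has nonempty interior in its span. Clearing denominators shows that
$W^{-1}(\Pi)$ is algebraic. If a polynomial $f$ vanishes on $S$, then the
rational function $f\circ W^{-1}$ vanishes on an open subset of $\Pi$, hence on
$\Pi\cap\Omega$. Thus $Z(S)=W^{-1}(\Pi)$.

Now fix the geometry of a simple laminate. Applying Proposition
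\ref{T:series}(1) with its normal in place of $n$, we see that its effective
tensor is a rational function $F(L_1,L_2)$ of the two phases, without poles on
$\cP\times\cP$. For $L_2\in S$, the set of $L_1$ with $F(L_1,L_2)\in Z(S)$ is
algebraic and contains $S$, so it contains $Z(S)$. Repeating this in the second
variable shows that $Z(S)$ is stable under lamination.

Finally, take $K\in\Pi$ and $t$ small. Laminate $W^{-1}(tK)$ and $W^{-1}(-tK)$
in equal proportions with normal $\xi\in\Z^d$. Then $W(L^*)\in\Pi$, and its
coefficient of $t^2$ is $KA(\xi)K$. These $A(\xi)$ span $\cA$, since rational
directions are dense.
\end{proof}

In particular, a lamination exact relation containing $L_0$ is a manifold, and
it equals $W^{-1}(\Pi)$, where $\Pi$ is its tangent space at $L_0$.

\section{Exact Relations}

We now determine which Jordan multialgebras give exact relations. For
$K_i\in\End(T)$ and $A_i\in\cA$, the \emph{chain} of length $k\ge2$ with
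entries $K_1,\dots,K_k$ is
\[
\{K_1A_1K_2\cdots A_{k-1}K_k\}
=K_1A_1K_2\cdots A_{k-1}K_k+K_kA_{k-1}\cdots K_2A_1K_1.
\]
By polarization, Jordan multialgebras are the subspaces closed under chains of
length two.

\begin{defn}
A subspace $\Pi$ is \emph{complete} if it contains every chain with entries in
$\Pi$.
\end{defn}

When $\Pi$ and $\cA$ consist of symmetric tensors, this says that $\Pi$ is the
symmetric part of a subspace $\Pi'$ which is closed under transposition and
satisfies $\Pi'\cA\Pi'\subset\Pi'$. This is the sufficient condition of
\cite{GMS}.

We first record the symmetries of the shortest chains not lying in $\Pi$. The
argument is that of Cohn's theorem on reversible elements \cite{C}.

\begin{lem}\label{T:sign}
Let $k\ge3$, and suppose that $\Pi$ is closed under chains of length less than
$k$. Let $\phi$ be a linear form on $\End(T)$ vanishing on $\Pi$. Then
$\phi(\{K_1A_1\cdots A_{k-1}K_k\})$ is alternating in $K_1,\dots,K_k\in\Pi$. It
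is alternating in the $A_i$ if $k=3$, symmetric in the $A_i$ if $k\ge4$, and
zero if $k\ge5$.
\end{lem}

\begin{proof}
Reverse a segment $K_iA_i\cdots K_{i+j-1}$, where $2\le j<k$. The sum of the
old and new chains is a chain of length $k-j+1$, one of whose entries is a
chain of length $j$. It therefore lies in $\Pi$, so the reversal changes the
sign of our expression. The case $j=2$ gives the first statement.

Reversing three letters is an odd permutation. If $k=3$, the invariance of the
chain under total reversal now shows that interchanging $A_1$ and $A_2$ changes
the sign. If $k\ge4$, the case $j=3$ shows that interchanging adjacent $A_i$'s
has no effect. Reversing four letters is an even permutation, so for $k\ge5$,
the case $j=4$ shows that the expression equals its negative.
\end{proof}

The next two lemmas will dispose of the cases $k=3$ and $k=4$. They exploit the
fact that a nonconstant symbol has complex poles but no real ones.

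\begin{lem}\label{T:shift}
Let $w\in\C^d$ be nonzero. The differences $A(p+w)-A(p)$, taken over those
$p\in\C^d$ for which they are defined, span $\cA_\C$.
\end{lem}

\begin{proof}
Let $\psi$ be a linear form on $\cA_\C$ which kills these differences, and
suppose that $f=\psi\circ A$ is nonzero. Write $f=g/h$ in lowest terms. Then
$g$ and $h$ are homogeneous of the same degree, and $h$ has no zeros in
$\R^d\setminus\{0\}$. Since $f(p+w)=f(p)$, unique factorization shows that
$h(p+w)$ is a constant multiple of $h(p)$. The terms of top degree show that
the constant is $1$. Thus $g$ and $h$ are invariant under translation by $w$,
and being polynomials, under translation by $\C w$.

Write $w=a+ib$ with $a$ and $b$ real, and let $u$ be one of $a,b$ which is
nonzero. Since $ia=iw+b$ and $ib=w-a$, we have $\C u\subset\R^d+\C w$. An
inequality $|g|\le C|h|$ holds on $\R^d$ and therefore on $\R^d+\C u$. Hence
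for real $x\ne0$, the rational function $s\mapsto g(x+su)/h(x+su)$ is bounded
on $\C$, and so is constant. Its values at $0$ and $\infty$ give $f(x)=f(u)$.
Thus $f$ is constant. But $f(n)=0$, a contradiction.
\end{proof}

\begin{lem}\label{T:pole}
Let $c$ be an $(r+1)$-linear form on $\cA$. Suppose that there is an identity
of rational functions of $w,p_1,\dots,p_r\in\C^d$ of the form
\begin{equation}\label{E:pole}
c\bigl(A(w),A(p_1+w)-A(p_1),\dots,A(p_r+w)-A(p_r)\bigr)=R.
\end{equation}
Assume that $R$ is a polynomial in the entries of finitely many matrices
$A(\ell)$, where each $\ell$ is a linear combination of $w,p_1,\dots,p_r$ in
which some $p_i$ has nonzero coefficient. Then $c=0$.
\end{lem}

\begin{proof}
Otherwise, choose a real $u$ with $c(A(u),\cdot,\dots,\cdot)\ne0$. Since
$A(n)=0$, the vectors $u$ and $n$ are independent. The rational function
\[
s\mapsto c(A(n+su),\cdot,\dots,\cdot)
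\]
vanishes at $0$ and has a finite nonzero limit at $\infty$. It therefore has a
pole $s_0\in\C$, say of order $j$. The leading Laurent coefficient $\rho$ is a
nonzero $r$-linear form on $\cA_\C$, and $w_0=n+s_0u$ is nonzero.

For $(p_1,\dots,p_r)$ outside a proper algebraic subset of $(\C^d)^r$, all the
matrices in \eqref{E:pole} other than $A(w)$ are holomorphic in $w$ near $w_0$.
Put $w=n+su$, multiply by $(s-s_0)^j$, and let $s\to s_0$. We obtain
\[
\rho\bigl(A(p_1+w_0)-A(p_1),\dots,A(p_r+w_0)-A(p_r)\bigr)=0.
\]
By continuity, this holds wherever it is defined. Applying Lemma \ref{T:shift}
in each variable gives $\rho=0$, a contradiction.
\end{proof}

We can now show that completeness is already forced by composites of small
contrast.

\begin{prop}\label{T:nec}
Let $\Pi$ be a Jordan multialgebra. Suppose that $W(L^*)\in\Pi$ whenever
$W(L(x))$ takes its values in a sufficiently small neighborhood of $0$ in
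$\Pi$. Then $\Pi$ is complete.
\end{prop}

\begin{proof}
We start from the identities of \cite{GMS}. Let $K(x)$ be a $\Pi$-valued
trigonometric polynomial. Applying Proposition \ref{T:series}(2) to $tK$ and
comparing powers of $t$, we get $\av{K(\Lambda K)^{k-1}}\in\Pi$ for each $k$.
Polarize this statement, complexify it, and evaluate on the functions
$K_je^{2\pi il_j\cdot x}$. Here $K_j\in\Pi$, and $l_1,\dots,l_k\in\Z^d$ have
sum zero but no vanishing nonempty proper subsum. Since $A$ is even, the result
is
\begin{equation}\label{E:sum}
\sum_{\sigma\in S_k}K_{\sigma1}A(l_{\sigma1})K_{\sigma2}
A(l_{\sigma1}+l_{\sigma2})\cdots
A(l_{\sigma1}+\dots+l_{\sigma(k-1)})K_{\sigma k}\in\Pi.
\end{equation}
Reversing a permutation reverses the corresponding term, so twice this sum is
the sum of the associated chains.

Suppose inductively that $k\ge3$ and that $\Pi$ is closed under chains of
length less than $k$. Fix the $K_j$ and a linear form $\phi$ vanishing on
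$\Pi$, and set
\[
c(A_1,\dots,A_{k-1})=\phi(\{K_1A_1\cdots A_{k-1}K_k\}).
\]
We must show that $c=0$. By Lemma \ref{T:sign}, we may assume that $k$ is $3$
or $4$, and \eqref{E:sum} gives
\begin{equation}\label{E:alt}
\sum_{\sigma\in S_k}\sgn(\sigma)\,
c\bigl(A(l_{\sigma1}),\dots,A(l_{\sigma1}+\dots+l_{\sigma(k-1)})\bigr)=0.
\end{equation}
The allowed integer tuples are Zariski dense in the space of complex tuples
with sum zero. Hence \eqref{E:alt} is an identity of rational functions.

If $k=3$, then $c$ is alternating. For $(l_1,l_2,l_3)=(w,p,-p-w)$, equation
\eqref{E:alt} reads
\[
c\bigl(A(w),A(p+w)-A(p)\bigr)=c\bigl(A(p),A(p+w)\bigr).
\]
Thus $c=0$ by Lemma \ref{T:pole}.

If $k=4$, then $c$ is symmetric. Take $(l_1,l_2,l_3,l_4)=(-p,p+w,-q-w,q)$. The
eight permutations for which $\{\sigma1,\sigma2\}$ is $\{1,2\}$ or $\{3,4\}$
contribute
\[
2c\bigl(A(w),A(p+w)-A(p),A(q+w)-A(q)\bigr).
\]
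The other sixteen terms involve only the values of $A$ at $p$, $p+w$, $q$,
$q+w$, $p+q+w$, and $p-q$. Again $c=0$ by Lemma \ref{T:pole}.
\end{proof}

This brings us to the first main theorem. The implications
$(2)\Rightarrow(3)\Rightarrow(1)$ are known \cite{GMS,G3}; we include their
proofs.

\begin{thm}\label{T:main}
For a subspace $\Pi\subset\End(T)$, the following are equivalent:
\begin{enumerate}
\item $W^{-1}(\Pi)$ is an exact relation.
\item $\Pi$ is closed under chains of lengths $2$, $3$, and $4$.
\item $\Pi$ is complete.
\end{enumerate}
The map $\Pi\mapsto W^{-1}(\Pi)$ is a bijection from the complete subspaces
onto the exact relations containing $L_0$. Furthermore, if $S$ is any nonempty
set stable under homogenization, then $Z(S)$ is an exact relation.
\end{thm}

\begin{proof}
Lemma \ref{T:sign} shows that (2) and (3) are equivalent, and Propositions
\ref{T:lam} and \ref{T:nec} show that (1) implies (3).

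Assume (3), and let $L$ be a composite with values in $W^{-1}(\Pi)$. Using
bases of $\Pi$ and $\cA$, write $K(x)=W(L(x))=\sum f_i(x)K_i$ and
$A(\xi)=\sum a_j(\xi)A_j$. Then $\Lambda=\sum\Lambda_jA_j$ for scalar Fourier
multipliers $\Lambda_j$. These are real and self-adjoint, because the $a_j$ are
real and even. In the expansion of $\av{K(\Lambda K)^{k-1}}$, the word
$K_{i_1}A_{j_1}\cdots K_{i_k}$ has coefficient
$\av{f_{i_1}\Lambda_{j_1}\cdots\Lambda_{j_{k-1}}f_{i_k}}$, and by
self-adjointness the reversed word has the same coefficient. Thus every term of
the series lies in $\Pi$. Now $\Omega$ is convex by Proposition \ref{T:lam}, so
$L_t=W^{-1}(tK)$ is a composite for $0\le t\le1$. The tensor $W(L_t^*)$ is real
analytic in $t$, since inversion of coercive operators on $\cE$ is analytic. It
lies in $\Pi$ for small $t$, and hence for $t=1$. This proves (1). The
bijection now follows from Proposition \ref{T:lam}.

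Finally, let $S$ be stable under homogenization. By Proposition \ref{T:lam},
$S$ has an interior point relative to $Z(S)$. Take this point as the reference
tensor. Then $Z(S)=W^{-1}(\Pi)$ for a Jordan multialgebra $\Pi$, and $W(S)$ is
a neighborhood of $0$ in $\Pi$. Proposition \ref{T:nec} shows that $\Pi$ is
complete.
\end{proof}

We apply the theorem to an arbitrary set $S\subset\cP$ of materials. Let
$\cG(S)$ be the smallest set containing $S$ which is stable under
homogenization. It contains the composites of these materials, the composites
of those, and so on. (The $G$-closure is usually taken to be closed, which has
no effect on the equations it satisfies.) Choose $L_0\in S$. Let $\Pi_+(S)$ be
the span of the chains with entries in $W(S)$, and let $\Pi(S)$ be the span of
$W(S)$ and $\Pi_+(S)$.

\begin{cor}\label{T:hull}
The set $W(\cG(S))$ is a convex subset of $\Pi(S)$ with nonempty interior. In
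particular, $\cG(S)$ has dimension $\dim\Pi(S)$, and a polynomial vanishes on
$\cG(S)$ if and only if it vanishes on $W^{-1}(\Pi(S))$.
\end{cor}

\begin{proof}
Substituting chains for entries of a chain gives a sum of chains, so $\Pi(S)$
is the smallest complete subspace containing $W(S)$. By the theorem, both
$W^{-1}(\Pi(S))$ and $Z(\cG(S))$ are the smallest exact relation containing
$S$. Now apply Proposition \ref{T:lam}.
\end{proof}

Next let $S=\{L_1,\dots,L_r\}$ and $L_0=L_1$. To keep track of volume
fractions, replace $T$ by $T\op\R^r$ without changing the $E_\xi$. A composite
$L(x)\op D(x)$ then has effective tensor $L^*\op\av D$. Let $D_i$ be the sum of
the identity and the $i$th diagonal matrix unit, and put
$\tilde S=\{L_i\op D_i\}$. The set of composites with volume fractions
$\theta=(\theta_1,\dots,\theta_r)$, where $\sum\theta_i=1$, is
\[
\cG_\theta(S)=\Bigl\{L\Bigm| L\op\sum\theta_iD_i\in\cG(\tilde S)\Bigr\}.
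\]

\begin{cor}\label{T:vol}
If all $\theta_i>0$, then $W(\cG_\theta(S))$ is a convex subset, with nonempty
interior, of the affine space $\sum\theta_iW(L_i)+\Pi_+(S)$. In particular, the
dimension of $\cG_\theta(S)$ is $\dim\Pi_+(S)$, independently of $\theta$.
\end{cor}

\begin{proof}
In the enlarged problem, $W(L\op D)=W(L)\op(D-D_1)$ and
$\Pi_+(\tilde S)=\Pi_+(S)\op0$. The stated affine space is thus the fiber of
$\Pi(\tilde S)$ over $\sum\theta_i(D_i-D_1)$. The convex set
$W(\cG(\tilde S))$ projects onto the simplex with vertices $D_i-D_1$. A linear
map carries the relative interior of a convex set onto the relative interior of
its image \cite[Theorem 6.6]{R}. Hence our fiber meets the interior of
$W(\cG(\tilde S))$ in $\Pi(\tilde S)$.
\end{proof}

Neither the length three nor the length four can be omitted from Theorem
\ref{T:main}, even for symmetric tensors in coupled conductivity and for any
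fixed $d$. Let $T=\R^d\ot\R^b$, $E_\xi=\xi\ot\R^b$, and $L_0=I$. Then
$\cA=\Sym_0(\R^d)\ot1$, where $\Sym_0$ denotes the traceless symmetric
matrices. Any linear map $\Phi:\Sym_0(\R^d)\to\Sym(\R^N)$ can be written as
$\Phi(a)=\sum a_{ij}\Phi_{ij}$ with $\Phi_{ij}=\Phi_{ji}$ symmetric. Adding one
large multiple of the identity to all the $\Phi_{ii}$ does not change $\Phi$
and makes the block matrix $(\Phi_{ij})$ positive definite. Factoring it gives
an injection $J:\R^N\to T$, with $b=dN$, such that $J^T(a\ot1)J=\Phi(a)$. The
chains of a subspace $J\Sigma J^T$ then correspond to the chains of $\Sigma$
with respect to the image of $\Phi$. This image can be any subspace of
dimension at most two.

\begin{egs}
1. Let the image be $\R I$, and let $\Sigma$ be spanned by $I$ and four
anticommuting symmetric involutions $\gamma_i$. This is a Jordan algebra, so it
is closed under chains of lengths two and three. It does not contain
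$\gamma_1\gamma_2\gamma_3\gamma_4$, which is half of a chain of length four.
This classical example is the one behind \cite{G2,G4}.

2. Take the free associative algebra on $x_1,x_2,x_3,a,b$ modulo words of
length at least six. Let $\Sigma$ be the Jordan multialgebra generated by the
$x_i$ with respect to $\R a+\R b$. All chains of length four vanish. A nonzero
linear form on the span of the words $x_i\alpha x_j\beta x_k$ which is
alternating in $i,j,k$ and in $\alpha,\beta\in\{a,b\}$ kills the part of
$\Sigma$ of length five, but not $\{x_1ax_2bx_3\}$. So $\Sigma$ is not closed
under chains of length three. To obtain symmetric matrices, choose a faithful
representation and replace $x\in\Sigma$ by
$\left(\begin{smallmatrix}0&x\\x^T&0\end{smallmatrix}\right)$ and
$\alpha\in\{a,b\}$ by
$\left(\begin{smallmatrix}0&\alpha^T\\\alpha&0\end{smallmatrix}\right)$.
\end{egs}

\section{Exact relations for polycrystals}

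In this section, $d\ge3$, $G=SO(d)$, and all material tensors are symmetric.
Let $U$, $U_1$, and $U_2$ be Euclidean spaces on which $G$ acts trivially.
Their dimensions are the numbers of uniform scalar fields (such as
temperature), electric fields, and strains. Set
\[
T=U\op(\R^d\ot U_1)\op(\Sym(\R^d)\ot U_2),\qquad
E_\xi=0\op(\xi\ot U_1)\op(F_\xi\ot U_2),
\]
where $F_\xi=\{\xi y^T+y\xi^T\mid y\in\R^d\}$. This setting includes
thermoelectricity, elasticity, thermoelasticity, and piezoelectricity. Using
block diagonal tensors, it also includes links between different properties of
one microstructure.

The representations $V_0=\R$, $V_1=\R^d$, and $V_2=\Sym_0(\R^d)$ are absolutely
irreducible and pairwise nonisomorphic. We have $T=T_0\op T_1\op T_2$, where
$T_i=V_i\ot U_i$ and $U_0=U\op U_2$. Write $K_{ij}:T_j\to T_i$ for the blocks
of $K\in\End(T)$, and $\Pi_{ij}$ for the space of $(i,j)$ blocks of a subspace
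$\Pi$. The group acts on $\End(T)$ by conjugation, and its fixed points are
called isotropic. The following lemma is known \cite{G1,GMS}.

\begin{lem}\label{T:iso}
Every invariant lamination exact relation $\cM$ contains an isotropic tensor.
If $L_0\in\cM$ is isotropic and $\cM=W^{-1}(\Pi)$, then $\Pi$ is invariant.
Conversely, if $L_0$ is isotropic and $\Pi$ is invariant and complete, then
$W^{-1}(\Pi)$ is invariant.
\end{lem}

\begin{proof}
For small $\alpha>0$, the set $\{L\in\cM\mid L\ge\alpha I\}$ is nonempty,
closed, invariant, and stable under lamination. The function $\tr L^2$ attains
a minimum on it. This function is strictly convex, and it is increasing on
positive definite tensors. Also $L^*\le\av L$, because the field $e$ minimizes
$\av{Le\cdot e}$ on $u+\cE$. Hence a laminate of two distinct minimizers would
give a smaller value. The minimizer is therefore unique, and so isotropic.

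The second statement holds because $\Pi$ is the tangent space at $L_0$. For the
third, let $K=W(L)\in\Pi$ and $g\in G$, and put $A=A(g^{-1}n)$. Then
\[
g^{-1}W(gLg^{-1})g=(I+\Delta\Gamma_0(g^{-1}n))^{-1}\Delta=(I-KA)^{-1}K.
\]
By the Cayley--Hamilton theorem, this is a linear combination of the elements
$(KA)^jK$, all of which lie in $\Pi$.
\end{proof}

From now on, $L_0$ is isotropic, so that $\cA$ is an invariant subspace of
$\Sym(T)$. The quadratic form of $L_0$ is given on the electric fields by
$1\ot\sigma$ and on the strains by Lam\'e matrices $\lambda,\mu\in\Sym(U_2)$.
Here $\sigma$, $\mu$, and $d\lambda+2\mu$ are positive definite. Hence
$\nu=\lambda+2\mu>\mu$, and $m=\mu^{-1}-\nu^{-1}$ is positive definite. Define
operators on $\Sym(\R^d)$ by
\[
P(\xi)\varepsilon=\tfrac12(\varepsilon\xi\xi^T+\xi\xi^T\varepsilon),\qquad
Q(\xi)\varepsilon=(\xi^T\varepsilon\xi)\,\xi\xi^T.
\]
For $|\xi|=1$, the operators $Q$ and $2(P-Q)$ project onto $\R\xi\xi^T$ and its
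orthogonal complement in $F_\xi$. The form of $L_0$ is block diagonal on these
two pieces, with matrices $\nu$ and $2\mu$. Consequently,
\begin{equation}\label{E:gamma}
\Gamma_0(\xi)=0\op\Bigl(\frac{\xi\xi^T}{\xi\cdot\xi}\ot\sigma^{-1}\Bigr)\op
\Bigl(\frac{P(\xi)}{\xi\cdot\xi}\ot\mu^{-1}
-\frac{Q(\xi)}{(\xi\cdot\xi)^2}\ot m\Bigr).
\end{equation}

Let $v_1=(1,\sqrt{-1},0,\dots,0)$ and $v_2=v_1v_1^T$. These are highest weight
vectors of $(V_1)_\C$ and $(V_2)_\C$ for a Borel subalgebra $\mathfrak b$.
Evaluating the polynomials $(\xi\cdot\xi)^2A(\xi)$ and
$(\xi\cdot\xi)A(\xi)_{11}$ at the null vector $v_1$ gives
\begin{equation}\label{E:null}
v_2v_2^T\ot m\in\cA_\C,\qquad v_1v_1^T\ot\sigma^{-1}\in(\cA_{11})_\C.
\end{equation}
Here and below, $xy^T$ denotes the map $z\mapsto(y\cdot z)x$.

The \emph{coefficient space} of a subspace $\Sigma\subset\Hom(V_j,V_i)\ot H$ is
the smallest $B\subset H$ with $\Sigma\subset\Hom(V_j,V_i)\ot B$. Let
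$C_{ij}\subset\Hom(U_j,U_i)$ be the coefficient space of $\cA_{ij}$, and let
$\pi:U_0\to U_2$ be the projection. Then
\begin{equation}\label{E:C}
C_{11}=\R\sigma^{-1},\qquad C_{22}=\R\mu^{-1}+\R\nu^{-1},\qquad
C_{20}=C_{02}^T=\R\nu^{-1}\pi,
\end{equation}
and all the other $C_{ij}$ vanish. Indeed, for $|\xi|=1$ and $u\in U_2$,
equation \eqref{E:gamma} gives $\Gamma_0(\xi)(I\ot u)=\xi\xi^T\ot\nu^{-1}u$.
This determines $C_{20}$ and shows that $C_{00}=0$. The space $C_{22}$ contains
$m$ by \eqref{E:null}. It then contains $\mu^{-1}$, because
$P(\xi)\varepsilon\cdot\varepsilon=|\varepsilon\xi|^2$ is not constant on the
sphere for $\varepsilon=\operatorname{diag}(1,-1,0,\dots,0)$. The remaining
statements are immediate from \eqref{E:gamma}.

We now use \eqref{E:null} to show that invariant Jordan multialgebras are
large.

\begin{lem}\label{T:hw}
Let $i,j\in\{1,2\}$, and let $\Sigma\subset\Hom(V_j,V_i)\ot H$ be an invariant
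subspace with coefficient space $B$, where $G$ acts trivially on $H$. Then the
subspace $Y=\{Kv_j\mid K\in\Sigma_\C\}$ of $(V_i\ot H)_\C$ contains $v_i\ot B$.
\end{lem}

\begin{proof}
The orbit $Gv_j$ spans $(V_j)_\C$, and $Kgv_j=g(g^{-1}Kg)v_j$. Hence the
elements $(\psi\ot1)y$, for $y\in Y$ and linear forms $\psi$ on $(V_i)_\C$,
span $B_\C$. Since $\C v_j$ is stable under $\mathfrak b$, so is $Y$. Thus it
is enough to use weight vectors $y$. Any nonzero vector in a weight space of
$(V_i)_\C$ can be raised to a nonzero multiple of $v_i$ by a product of
positive root vectors. These products therefore give a spanning set of linear
forms on that weight space, and some linear combination of them acts on it by
$w\mapsto\psi(w)v_i$. Applying it to $y$ gives $v_i\ot(\psi\ot1)y\in Y$.
\end{proof}

\begin{lem}\label{T:unit}
Let $i\in\{1,2\}$, and let $\Sigma\subset\Sym(T_i)$ be an invariant subspace
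such that $K(v_iv_i^T\ot1)K\in\Sigma_\C$ for all $K\in\Sigma_\C$. Let $B$ be
its coefficient space, and let $e$ be the orthogonal projection of $U_i$ onto
the sum of the ranges of the elements of $B$. Then
$\Sym(V_i)\ot e\subset\Sigma$.
\end{lem}

\begin{proof}
Write $v=v_i$ and $V=V_i$, and define $Y$ as in Lemma \ref{T:hw} with $j=i$.
Viewing $y\in Y$ as a map $(U_i)_\C\to(T_i)_\C$, the hypothesis says that
$yy^T\in\Sigma_\C$. Let $s=\sum bb^T$, summed over a basis of $B$. This is a
positive semidefinite matrix with the same range as $e$, and Lemma \ref{T:hw}
gives $vv^T\ot s\in\Sigma_\C$. Conjugating by $g\in G$ and applying the result
to $v$, we get $(gv\cdot v)\,gv\ot s\in Y$. The analytic function
$g\mapsto gv\cdot v$ is not identically zero, and $G$ is connected. Hence
$gv\ot s\in Y$ for all $g$, and $V\ot s\subset Y$.

Suppose that $V\ot s^r\subset Y$. For $w\in V$, put $y=w\ot s$ and
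$y'=w\ot s^r$. Then $\Sigma$ contains $yy'^T+y'y^T=2ww^T\ot s^{r+1}$. Thus
$\Sym(V)\ot s^{r+1}\subset\Sigma$, and so $V\ot s^{r+1}\subset Y$. By
induction, $\Sym(V)\ot s^r\subset\Sigma$ for every $r\ge2$. The projection $e$
is a linear combination of these powers of $s$.
\end{proof}

By a \emph{system}, we mean a family $B$ of subspaces
$B_{ij}\subset\Hom(U_j,U_i)$, for $0\le i,j\le2$, such that $B_{ji}=B_{ij}^T$
and $B_{00}\subset\Sym(U_0)$. It determines the invariant subspace
\[
\Pi_B=\{K\in\Sym(T)\mid K_{ij}\in\Hom(V_j,V_i)\ot B_{ij}\text{ for all }i,j\},
\]
whose blocks have coefficient spaces $B_{ij}$. We call such subspaces
\emph{full}. Equivalently, a subspace of $\Sym(T)$ is full if it is stable
under $K\mapsto XK+KX^T$ for all $X\in\bigoplus\End(V_i)\ot1$. This follows
from the decomposition
\[
\Sym(T)=\bigoplus_i\bigl(S^2V_i\ot S^2U_i\op
{\textstyle\bigwedge^2}V_i\ot{\textstyle\bigwedge^2}U_i\bigr)
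\op\bigoplus_{i<j}(V_i\ot V_j)\ot(U_i\ot U_j),
\]
in which the nonzero first factors are pairwise nonisomorphic, absolutely
irreducible modules for the Lie algebra $\bigoplus\mathfrak{gl}(V_i)$.

\begin{prop}\label{T:full}
Every invariant Jordan multialgebra $\Pi\subset\Sym(T)$ is full.
\end{prop}

\begin{proof}
We use only the invariance of $\cA$, the inclusions \eqref{E:null}, and the
vanishing of $\cA_{00}$, $\cA_{01}$, and $\cA_{12}$. Replacing $\Pi$ by
$h\Pi h$ and $\cA$ by $h^{-1}\cA h^{-1}$, where
$h=1\op(1\ot\sigma^{-1/2})\op(1\ot m^{1/2})$, we may assume that $m$ and
$\sigma$ are identity matrices in \eqref{E:null}.

Suppose either that $i=2$, or that $i=1$ and $\Pi_{22}=\Pi_{12}=0$. We claim
that $\Pi$ is the sum of a full subspace and an invariant Jordan multialgebra
whose $(i,i)$ block vanishes.

Choose $A\in\cA_\C$ with $A_{ii}=v_iv_i^T\ot1$, and with no other nonzero block
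if $i=2$. In both cases, $(KAK)_{ii}=K_{ii}A_{ii}K_{ii}$ for $K\in\Pi_\C$. Thus
Lemma \ref{T:unit} applies to $\Pi_{ii}$; let $e$ be the resulting projection.
Some $D\in\Pi$ has $D_{ii}=1\ot e$. After averaging over $G$, we may take $D$
isotropic, hence block diagonal. Then $DAD=v_iv_i^T\ot e$ lies in $\Pi_\C$ and
has no other nonzero block. The space $\Pi\cap\Sym(T_i)$ also satisfies the
hypothesis of Lemma \ref{T:unit}. Its coefficient space contains $e$ and is
contained in that of $\Pi_{ii}$, so its projection is again $e$. Therefore
$\Sym(V_i)\ot e\subset\Pi$.

For $a\in\Sym(V_i)$ and $g\in G$, put $X=(a\ot e)gAg^{-1}$. The polarized
Jordan condition gives $XK+KX^T\in\Pi_\C$ for all $K\in\Pi$. Since $A_{ii}$ is
the only nonzero block in its row, $X=a(gv_i)(gv_i)^T\ot e$. These operators
span $\End(V_i)_\C\ot e$. Hence $\Pi$ is stable under $K\mapsto XK+KX^T$ for
every $X\in\End(V_i)\ot e$.

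Let $T'=V_i\ot eU_i$, with orthogonal complement $T''$. For $X=1\ot e$, the
eigenspaces for the eigenvalues $2$, $1$, and $0$ split $\Pi$ into its
intersections with $\Sym(T')$, the off-diagonal part $T'\ot T''$, and
$\Sym(T'')$. Each summand is stable under $G$ and under $\End(V_i)\ot e$. The
first is therefore full. The second has the form $V_i\ot N$, where $N$ is a
$G$-submodule of $eU_i\ot T''$. By absolute irreducibility,
$N=\bigoplus V_j\ot N_j$ for some subspaces $N_j\subset U_i\ot U_j$, so the
second summand is also full. The third is an invariant Jordan multialgebra, and
its $(i,i)$ block vanishes because $\Pi_{ii}\subset\Sym(T')$. This proves the
claim.

By the claim for $i=2$, we may assume that $\Pi_{22}=0$. Then
$0=(KAK)_{22}=K_{21}A_{11}K_{12}$ for all $K\in\Pi_\C$ and $A\in\cA_\C$. Take
$A_{11}=v_1v_1^T\ot1$ and apply Lemma \ref{T:hw} to $\Pi_{21}$. We obtain
$v_2v_2^T\ot bb^T=0$ for each $b$ in the coefficient space of $\Pi_{21}$. Since
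$b$ is real, $b=0$, and so $\Pi_{12}=0$. By the claim for $i=1$, we may now
assume that $\Pi_{11}=0$ as well. What remains is a $G$-submodule of
\[
\Sym(U_0)\op(V_1\ot U_1\ot U_0)\op(V_2\ot U_2\ot U_0),
\]
and any such submodule is full.
\end{proof}

It remains to decide which full subspaces are Jordan multialgebras.

\begin{defn}
A system $B$ is \emph{admissible} if for all $b\in B_{ij}$, $c\in C_{jk}$, and
$b'\in B_{kl}$, we have
\begin{align*}
bcb'&\in B_{il}&&\text{if }(i,l)\ne(0,0),\\
bcb'+(bcb')^T&\in B_{00}&&\text{if }i=l=0.
\end{align*}
Here the $C_{jk}$ are the spaces in \eqref{E:C}.
\end{defn}

\begin{prop}\label{T:adm}
If $\Pi_B$ is a Jordan multialgebra, then $B$ is admissible. If $B$ is
admissible, then $\Pi_B$ is complete.
\end{prop}

\begin{proof}
Suppose that $\Pi=\Pi_B$ is a Jordan multialgebra. Let $\cA'$ be the space of
all $A\in\Sym(T)$ such that $KAK\in\Pi$ for every $K\in\Pi$. Writing
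$\delta_X(K)=XK+KX^T$, we have
\[
K(X^TA+AX)K=\delta_X(K)AK+KA\delta_X(K)-\delta_X(KAK).
\]
Hence $\cA'$ is full. It contains $\cA$, so it contains $\Pi_C$.

Take $b$, $c$, and $b'$ as in the definition. After transposing if necessary,
we may assume that $(j,k)$ is $(1,1)$, $(2,2)$, or $(2,0)$. Since $V_1$ and
$V_2$ have dimension at least three, there are unit vectors $x\in V_i$,
$y\in V_j$, and $t\in V_l$ such that, in $V_0\op V_1\op V_2$, both $x$ and $t$
are orthogonal to $y$, and $x\perp t$ unless $i=l=0$. Let $w=y$ if $k=j$, and
let $w$ be a unit vector in $V_0$ if $k=0$. Write
$[x,y;b]=xy^T\ot b+yx^T\ot b^T$, and put
\[
K=[x,y;b],\qquad A=[y,w;c],\qquad K'=[w,t;b'].
\]
If $k=j$, then $A=2yy^T\ot c$. If $k=0$, then $(y^T\ot1)K'=0$. In either case,
$KAK'$ is a positive multiple of $xt^T\ot bcb'$. Since $KAK'+K'AK\in\Pi$, we
get $[x,t;bcb']\in\Pi$, which is the required condition.

Now let $B$ be admissible. Consider a product
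$\beta=b_1c_1b_2\cdots c_{r-1}b_r:U_l\to U_i$ whose factors lie alternately in
spaces of the systems $B$ and $C$. A chain of symmetric tensors is the sum of a
product and its transpose. It therefore suffices to show that
$\beta\in B_{il}$ if $(i,l)\ne(0,0)$, and that $\beta+\beta^T\in B_{00}$
otherwise. This holds for $r\le2$. For $r\ge3$, we can shorten $\beta$ and use
induction unless every $b_sc_sb_{s+1}$ maps $U_0$ to $U_0$. If this happens
with $r\ge4$, then $c_2\in C_{00}=0$.

The only remaining nonzero case is $r=3$, with $b_1,b_3^T\in B_{02}$,
$c_1,c_2^T\in C_{20}$, and $b_2\in B_{00}$. Put $f=b_1c_1$ and $g=b_3^Tc_2^T$.
These lie in $B_{02}C_{20}$, and so does $fg$, because
$B_{02}C_{20}B_{02}\subset B_{02}$. By admissibility, the maps $\delta_f$,
$\delta_g$, and $\delta_{fg}$ preserve $B_{00}$. Hence
\[
\beta+\beta^T=fb_2g^T+gb_2f^T=\delta_f\delta_g(b_2)-\delta_{fg}(b_2)\in B_{00}.
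\qedhere
\]
\end{proof}

We can now classify the exact relations for polycrystals.

\begin{thm}\label{T:poly}
Let $d\ge3$, and consider symmetric tensors coupling any number of electric,
elastic, and uniform scalar fields. Every $SO(d)$-invariant lamination exact
relation is an exact relation and contains an isotropic tensor. For each
isotropic $L_0$, the map $B\mapsto W^{-1}(\Pi_B)$ is a bijection from the
admissible systems onto the $SO(d)$-invariant exact relations containing $L_0$.
\end{thm}

\begin{proof}
Let $\cM$ be an invariant lamination exact relation. By Lemma \ref{T:iso} and
Proposition \ref{T:lam}, it contains an isotropic $L_0$, and for any such $L_0$
we have $\cM=W^{-1}(\Pi)$ with $\Pi$ an invariant Jordan multialgebra.
Propositions \ref{T:full} and \ref{T:adm} show that $\Pi=\Pi_B$ for a unique
admissible system $B$ and that $\Pi$ is complete. Thus $\cM$ is an exact
relation by Theorem \ref{T:main}. Conversely, if $B$ is admissible, then
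$\Pi_B$ is invariant and complete. Theorem \ref{T:main} and Lemma \ref{T:iso}
show that $W^{-1}(\Pi_B)$ is an invariant exact relation.
\end{proof}

\begin{cor}
In the setting of the theorem, fix any collection of crystals. A polynomial
identity satisfied by all the materials obtained from them by repeated rotation
and lamination is satisfied by every polycrystal made from them.
\end{cor}

\begin{proof}
These materials form an invariant set $S$ which is stable under lamination. By
Proposition \ref{T:lam} and the theorem, $Z(S)$ is an exact relation, and it
contains each crystal in every orientation.
\end{proof}

\begin{rem}
The labels $D_i$ used for Corollary \ref{T:vol} amount to additional uniform
fields. The corollary therefore also covers identities which involve the volume
fractions of finitely many crystals.
\end{rem}

The two simplest cases of the theorem recover known lists \cite{GM,GMS}.

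\begin{egs}
1. Suppose that all fields are electric. A system is then a single space
$B_{11}=B_{11}^T$. It is admissible if and only if
$\sigma^{-1/2}B_{11}\sigma^{-1/2}$ is a subalgebra of $\End(U_1)$, not
necessarily unital.

2. For elasticity, $U_0=U_2=\R$ and $U_1=0$. Admissibility says that
$B_{02}\ne0$ implies $B_{00}\ne0$, and that $B_{00}B_{22}\ne0$ implies
$B_{02}\ne0$. Thus, in every dimension $d\ge3$, exactly three nontrivial
invariant exact relations pass through each isotropic tensor. The triple
$(B_{00},B_{02},B_{22})=(\R,0,0)$ gives the isotropic tensors with fixed shear
modulus. The triple $(0,0,\R)$ gives the tensors with $LI=L_0I$. The triple
$(\R,\R,0)$ gives the relation found for $d=3$ by Grabovsky and Milton.
\end{egs}

When $d=2$, the representations $V_1$ and $V_2$ are not absolutely irreducible,
and invariant Jordan multialgebras need not be full or complete. Theorem
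\ref{T:main} still decides which of them give exact relations. The extensive
list for two electric fields in \cite{G5} indicates that a parametrization for
arbitrarily many fields in the plane would be considerably more complicated
than the one above.

\end{document}
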